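\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}
\newcommand{\G}{\Gamma}\newcommand{\g}{\gamma}\newcommand{\Acal}{\mathcal A}
\newcommand{\Ocal}{\mathcal O}\newcommand{\Vcal}{\mathcal V}\newcommand{\Ccal}{\mathcal C}
\newcommand{\hb}{\overline h}\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\Mah}{Mah}\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Diff}{Diff}\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
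\newtheorem{question}[theorem]{Question}

\title{Minimal entropy of mapping classes of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Yomdin's theorem, the entropy of a diffeomorphism of the K3 manifold is at least the logarithm of its spectral radius on homology. We prove upper bounds for the least entropy compatible with a given action on homology, normalized over powers. For every action this quantity is at most the logarithm of the Mahler measure, hence at most three times Yomdin's bound. It equals Yomdin's bound on a Zariski dense subgroup of $\Orth(3,19)$. That subgroup contains irreducible classes with three expanding eigenvalues, which come neither from complex automorphisms nor from the Kummer construction. Finally, for every isometry of the intersection form of any closed simply-connected $4$-manifold, the excess over Yomdin's bound tends to zero under stabilization.
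\end{abstract}
\maketitle

\section{Introduction}

The \emph{K3 manifold} is the closed oriented $4$-manifold $M$ that underlies all complex K3 surfaces. The lattice $H:=H_2(M;\ZZ)\cong H^2(M;\ZZ)$ has signature $(3,19)$, and $\Diff(M)$ acts on it through the index two subgroup $\G\subset\Orth(H)$ that preserves the orientation of positive $3$-planes \cite{Bo,Do}.

On a closed surface, Thurston's classification determines the least topological entropy in every mapping class. Farb and Looijenga have proposed a classification of this kind for $M$. They treated finite groups in \cite{FL1}, classes that fix an isotropic vector in \cite{FL2}, and classes coming from $\SL_4(\ZZ)$ by the Kummer construction in \cite{FL3}. A typical element of $\G$ is of none of these types. This paper is about the entropy of such elements. In summary:

\begin{enumerate}
\item We bound the asymptotic entropy of every $\g\in\G$ in terms of its eigenvalues. See Theorem \ref{thm:mahler}.
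\item We compute it exactly on a Zariski dense subgroup of $\G$. See Theorems \ref{thm:coxeter} and \ref{thm:dense}.
\item We show that any excess over the homological lower bound disappears in the limit under stabilization. See Theorem \ref{thm:stable}.
\end{enumerate}

All diffeomorphisms are $C^\infty$. Let $N$ be a closed, oriented, simply-connected $4$-manifold, and let $\g$ be an isometry of $H_2(N;\ZZ)$ that is induced by a diffeomorphism. Put
\[
h(\g):=\inf\{\htop(f): f\in\Diff(N),\ f_*=\g\},\qquad \hb(\g):=\inf_{n\ge1}\tfrac1n h(\g^n).
\]
We call $\hb(\g)$ the \emph{asymptotic entropy} of $\g$. For the manifolds we use, the second infimum is a limit (Proposition \ref{prop:area}). Write $\rho(\g)$ for the spectral radius. Yomdin's theorem \cite{Yo} gives
\begin{equation}\label{eq:yomdin}
\log\rho(\g)\le\hb(\g)\le h(\g).
\end{equation}
Shub \cite[\S4.2]{Sh} asked whether the homological bound is sharp on simply-connected manifolds. In dimension four the difficulty is the failure of the Whitney trick. Entropy counts intersections of surfaces geometrically, whereas $\g$ counts them with signs.

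\subsection{An upper bound for every class}
The \emph{Mahler measure} $\Mah(\g)$ is the product of the absolute values of the eigenvalues of $\g$ outside the unit circle. For $\g\in\G$ there are at most three such eigenvalues, counted with multiplicity, because their generalized eigenspaces span an isotropic subspace.

\begin{theorem}[\textbf{The Mahler measure bound}]\label{thm:mahler}
For every $\g\in\G$,
\[
\log\rho(\g)\le\hb(\g)\le\log\Mah(\g)\le3\log\rho(\g).
\]
In particular, $\hb(\g)=\log\rho(\g)$ if at most one eigenvalue of $\g$ lies outside the unit circle.
\end{theorem}

The proof uses the moduli space of Ricci-flat metrics to factor a high power of $\g$ into boundedly many maps, each holomorphic for its own complex structure, and a unipotent part of negligible cost.

\subsection{Classes for which Yomdin's bound is sharp}
A \emph{positive configuration} in $M$ is a set of smoothly embedded oriented $2$-spheres $S_1,\dots,S_r$ of self-intersection $-2$, linearly independent in $H$, that meet only in transverse double points, all of them positive. Its \emph{Weyl group} $W\subset\G$ is generated by the reflections $s_i(x)=x+(x\cdot S_i)S_i$. Fix an operator norm on $H_\RR$.

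\begin{theorem}[\textbf{Sharpness on Weyl groups}]\label{thm:coxeter}
Let $W$ be the Weyl group of a positive configuration in $M$. There is a constant $C$ such that
\[
h(w)\le\log\|w\|+C\qquad\text{for all }w\in W.
\]
Hence $\hb(w)=\log\rho(w)$ for all $w\in W$. If $w$ is semisimple, then $h(w^n)=n\log\rho(w)+O(1)$.
\end{theorem}

By the Hodge index theorem, the curves on a complex K3 surface span a subspace with at most one positive direction. Positive configurations are not subject to this restriction, and the proof exploits this by using a complex structure on a neighborhood of the spheres only.

\begin{theorem}[\textbf{A Zariski dense Weyl group}]\label{thm:dense}
There is a positive configuration of $22$ spheres in $M$ whose Weyl group $W$ is Zariski dense in $\Orth(H_\CC)$. The group $W$ contains elements $w$ of arbitrarily large spectral radius such that
\begin{enumerate}
\item the characteristic polynomial of $w^n$ is irreducible over $\QQ$ for every $n\ge1$;
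\item $w$ has three real eigenvalues outside the unit circle, of distinct absolute values.
\end{enumerate}
\end{theorem}

These elements are natural analogues of pseudo-Anosov classes. By (1), no power of $w$ preserves a proper nonzero subspace of $H_\QQ$, so no power is a Kummer class. By (2), no power preserves a positive $2$-plane, so no power is induced by a complex automorphism.

\subsection{Stabilization}
Let $B_k$ be the connected sum of $k$ copies of $\CC\PP^2\#\overline{\CC\PP}{}^2$.

\begin{theorem}[\textbf{Sharpness after stabilization}]\label{thm:stable}
Let $N$ be any closed, oriented, simply-connected smooth $4$-manifold with $b_2(N)>0$, and let $\g$ be any isometry of $H_2(N;\ZZ)$. Let $\g_k:=\g\oplus\mathrm{id}$ act on $H_2(N\#B_k;\ZZ)$. Then
\[
\lim_{k\to\infty}\hb(\g_k)=\log\rho(\g).
\]
\end{theorem}

Here $\g_k$ is induced by a diffeomorphism for large $k$ by Wall \cite{Wa1}. The theorem shows that no lower bound for $\hb$ that survives stabilization can improve on Yomdin's.

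\subsection{Relation with earlier work}
Gromov \cite{Gr} proved that holomorphic automorphisms of compact K\"ahler manifolds attain the homological bound. His idea of computing volume growth by K\"ahler classes is used in both \S\ref{sec:mahler} and \S\ref{sec:flops}. Farb and Looijenga \cite{FL3} attained the bound in certain Kummer classes that preserve no complex structure.

The closest earlier result is that of Wang and Wilkinson \cite[Theorem 1.2]{WW1}, which gives $\hb=\log\rho$ for the Kummer classes of matrices congruent to the identity modulo $2$. We take from their paper the method of passing from area to entropy, by averaging intersection numbers and then applying the fitting theorem of Shub and Sullivan. They treat rational surfaces in \cite{WW2} and dimensions at least six in \cite{WW3}. With an unspecified constant in place of $3$, the inequality $\hb\le3\log\rho$ follows from the theorem of Lubotzky, Mozes and Raghunathan \cite{LMR}, which we use for unipotent elements.

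\begin{remark}
Our representatives are structurally stable, as Shub's question requires. We prescribe their action on homology, not their smooth isotopy class, and we normalize over powers. So we do not settle Shub's question for $M$. We also leave the following open.
\end{remark}

\begin{question}
Is $\hb(\g)=\log\rho(\g)$ for every $\g\in\G$? Is $h(\g)=\hb(\g)$?
\end{question}

\section{Preliminary material}\label{sec:prelim}

In this section we reduce entropy estimates to area estimates, and recall what we need about Ricci-flat metrics. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Spines and fitted diffeomorphisms}\label{subsec:spines}
Let $N$ be a closed oriented $4$-manifold with a Morse function that has one minimum, one maximum, and $b\ge1$ further critical points, all of index $2$ and on one level. The K3 manifold has such a function \cite{HKK}. Let $\phi_s$ be the downward gradient flow for a metric that is Euclidean in Morse charts. Let $D_j$ and $D_j^*$ be the unstable and stable manifolds of the $j$th critical point of index $2$. The \emph{spines}
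\[
K:=\{\min\}\cup\bigcup_jD_j,\qquad K^*:=\{\max\}\cup\bigcup_jD^*_j
\]
are compact and have finite area, being cones near their vertices. Let $N_0\subset N_2\subset N$ be the associated handle filtration.

Call a diffeomorphism $f$ \emph{adapted} if it maps $N_0$ and $N_2$ into their own interiors, and the images of the cores of the $2$-handles are transverse to the cocores. Let $G(f)_{ij}$ be the number of points in which the image of the $j$th core meets the $i$th cocore.

\begin{theorem}[\textbf{Shub--Sullivan} {\cite[Theorem 1.1, Proposition 1.3]{SS}}]\label{thm:SS}
An adapted diffeomorphism $f$ is isotopic to a structurally stable diffeomorphism of entropy $\log\max\{1,\rho(G(f))\}$.
\end{theorem}

See \cite[Theorem 2.1]{WW1} for this formulation. Call $f$ \emph{generic} if $f(K)\cap K^*$ consists of transverse intersection points of the surfaces $f(D_j)$ and $D_i^*$. In that case put $G(f)_{ij}:=\#(f(D_j)\cap D_i^*)$.

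\begin{lemma}\label{lem:generic}
A generic diffeomorphism is isotopic to an adapted one with the same matrix $G$.
\end{lemma}
\begin{proof}
As $s\to\infty$, the flow shrinks $N_0$ to the minimum and $N_2$ to $K$. The point $f(\min)$ is not on $K^*$, so it lies in the basin of the minimum, and $f(K)$ misses the maximum. Hence $\phi_sf\phi_s$ maps $N_0$ and $N_2$ into their interiors for large $s$. The forward images of the cores exhaust the $D_j$ and the backward images of the cocores exhaust the $D^*_i$. So for large $s$ the matrix is $G(f)$.
\end{proof}

\subsection{Area expansion}
For $N$ as above, with a fixed Riemannian metric, put
\[
\Acal(f):=\int_N\|\wedge^2Df\|\,d\mathrm{vol},\qquad\Acal(\g):=\inf\{\Acal(f):f_*=\g\}.
\]

\begin{proposition}[\textbf{Entropy and area}]\label{prop:area}
There is a constant $C$ such that for all $\g,\g'$ induced by diffeomorphisms of $N$:
\begin{enumerate}
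\item $h(\g)\le\log\Acal(\g)+C$;
\item $\Acal(\g\g')\le C\Acal(\g)\Acal(\g')$;
\item $\hb(\g)=\lim\frac1nh(\g^n)=\lim\frac1n\log\Acal(\g^n)$.
\end{enumerate}
In particular $\hb(\g^n)=n\hb(\g)$ for $n\ge1$, and $\hb(\g\g')\le\hb(\g)+\hb(\g')$ if $\g$ and $\g'$ commute.
\end{proposition}
\begin{proof}
Compose the flows of finitely many vector fields that span every tangent space. This gives a family of diffeomorphisms $\psi_\theta$, isotopic to the identity and parametrized by a closed ball, such that $\theta\mapsto\psi_\theta(x)$ is a submersion for each $x$. The coarea formula gives
\begin{align}
\int u(\psi_\theta(x))\,d\theta&\le C\int_Nu\,d\mathrm{vol},\label{eq:av1}\\
\int\#(\psi_\theta(\Sigma)\cap\Sigma')\,d\theta&\le C\area(\Sigma)\area(\Sigma')\label{eq:av2}
\end{align}
for all $x\in N$, all functions $u\ge0$ and all surfaces $\Sigma,\Sigma'\subset N$. The second is the usual Crofton inequality; compare \cite{KS} and \cite[\S4.1]{WW1}.

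Apply \eqref{eq:av1} to $u=\|\wedge^2Df\|$ and integrate over $x\in K$. We find $\theta$ with $\area(f\psi_\theta K)\le C\Acal(f)$. By \eqref{eq:av2} and Sard's theorem there is $\theta'$ such that $\psi_{\theta'}f\psi_\theta$ is generic and the entries of its matrix sum to at most $C\Acal(f)$. This matrix is nonzero, since it dominates the matrix of $f_*$. Now Lemma \ref{lem:generic} and Theorem \ref{thm:SS} give (1).

By the chain rule and \eqref{eq:av1}, the average of $\Acal(f\psi_\theta f')$ is at most $C\Acal(f)\Acal(f')$. This proves (2).

By (2) the limit $\alpha:=\lim\frac1n\log\Acal(\g^n)$ exists, and by (1) it is at least $\limsup\frac1nh(\g^n)$. Kozlovski's formula \cite{Ko} says that $\htop(f)$ is the exponential growth rate of $\int_N\max_q\|\wedge^qDf^n\|$. So if $f_*=\g^n$, then $\htop(f)\ge n\alpha$. Hence $\alpha\le\hb(\g)$, and (3) follows.
\end{proof}

\subsection{Ricci-flat metrics}\label{subsec:RF}
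Let $\Gr$ be the symmetric space of positive $3$-planes in $H_\RR$. Let $\Gr^\circ$ be the open set of planes that are orthogonal to no $(-2)$-vector of $H$. The \emph{period} of a unit volume Ricci-flat metric on $M$ is its space of self-dual harmonic $2$-forms. Fix $P_0\in\Gr$ and a reference metric $g_0$ on $M$. We use two standard facts; see \cite[\S\S1.1, 2.1, 3.1]{FL2} and \cite{LP}.

First, the period identifies the set of such metrics, modulo diffeomorphisms acting trivially on $H$, with $\Gr^\circ$, and there is a smooth universal family over $\Gr^\circ$. So for each compact $\Ccal\subset\Gr^\circ$ there is a constant $L$ with the following property. If $g$ has its period in $\g\Ccal$, then some $L$-bi-Lipschitz diffeomorphism $(M,g)\to(M,g_0)$ induces $\g^{-1}$.

Second, let $g$ have period $\Pi\oplus\RR\kappa$, where $\kappa\perp\Pi$ and $\kappa\cdot\kappa=2$. Then $g$ is K\"ahler with class $\kappa$, for a complex structure with $H^{1,1}_\RR=\Pi^\perp$. If $\Pi^\perp\cap H=0$, then every $\kappa'\in\Pi^\perp$ with $\kappa'\cdot\kappa'=2$ and $\kappa\cdot\kappa'>0$ is also a K\"ahler class. By Yau's theorem it is the class of a Ricci-flat K\"ahler metric, whose period is $\Pi\oplus\RR\kappa'$.

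\section{Chains of holomorphic maps: proof of Theorem \ref{thm:mahler}}\label{sec:mahler}

Say that $P,P'\in\Gr$ are joined by a \emph{step of length $t\ge0$} if there are orthogonal decompositions $P=\Pi\oplus\RR\kappa$ and $P'=\Pi\oplus\RR\kappa'$ with
\[
\kappa\cdot\kappa=\kappa'\cdot\kappa'=2,\qquad\kappa\cdot\kappa'=2\cosh t.
\]
A \emph{chain} is a sequence of steps. Call $P$ \emph{$R$-thick} if it is within distance $R$ of $\G P_0$. We show that a step between thick points has area expansion $O(e^t)$. We then construct short chains with thick vertices.

\subsection{A single step}

\begin{proposition}\label{prop:step}
For each $R$ there is a constant $C$ with the following property. Let $\g\in\G$, and let $P$ and $P'$ be within distance $R$ of $P_0$ and $\g P_0$, respectively. If $P$ and $P'$ are joined by a step of length $t$, then $\Acal(\g)\le Ce^t$.
\end{proposition}
\begin{proof}
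The positive $3$-planes that contain a positive $2$-plane $\Pi$ form a real hyperbolic space, in which distance is the length of a step. The set $\Gr^\circ$ meets this space in an open dense subset. The pairs $\Pi\subset P$ with $d(P,P_0)\le R$ form a compact set. So there is a compact $\Ccal\subset\Gr^\circ$ whose interior meets, for each such pair, the unit ball about $P$ in that hyperbolic space.

Apply this to $(\Pi,P)$ and to $(\g^{-1}\Pi,\g^{-1}P')$. After increasing $t$ by at most $2$, we may assume that $P$ and $\g^{-1}P'$ lie in the interior of $\Ccal$. After moving $(\Pi,P,P')$ by an element of $\Orth(H_\RR)$ close to the identity, we may also assume that $\Pi^\perp\cap H=0$.

By \S\ref{subsec:RF} there are Ricci-flat metrics $g,g'$ with periods $P,P'$ that are K\"ahler for the same complex structure. Let $\omega,\omega'$ be their K\"ahler forms, and let $\lambda_1,\lambda_2>0$ be the eigenvalues of $\omega$ relative to $\omega'$. For the identity map $(M,g')\to(M,g)$ we have $\|\wedge^2D\,\mathrm{id}\|=\max(\lambda_1,\lambda_2)$. Therefore
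\[
\int_M\|\wedge^2D\,\mathrm{id}\|\,d\mathrm{vol}_{g'}\le\int_M\omega\wedge\omega'=2\cosh t.
\]
Choose $L$-bi-Lipschitz diffeomorphisms $v:(M,g)\to(M,g_0)$ and $v':(M,g')\to(M,g_0)$ that induce $1$ and $\g^{-1}$. Then $v\circ v'^{-1}$ induces $\g$ and has area expansion at most $Ce^t$.
\end{proof}

\subsection{Keeping the vertices thick}
Each $P\in\Gr$ defines a Euclidean norm $|\cdot|_P$ on $H_\RR$, by reversing the sign of the form on $P^\perp$. It also defines one on each $\wedge^dH_\RR$. The function $P\mapsto|v|_P^2$ is convex, since along a geodesic it is a positive combination of exponentials.

Let $\mathcal K$ be a finite product of groups $\SO(m)$. Fix a ball $\mathcal B\subset\mathcal K$ in Cayley coordinates, with Lebesgue measure.

\begin{lemma}\label{lem:KM}
Given $R$ and $D$, there is $R'$ with the following property. Let $k\mapsto g_k$ be a map $\mathcal K\to\Orth(H_\RR)$ whose entries are polynomials of degree at most $D$ in the entries of $k$. Suppose that the closed convex hull of $\{g_kP_0:k\in\mathcal K\}$ contains an $R$-thick point. Then $g_kP_0$ is $R'$-thick for at least nine tenths of the $k\in\mathcal B$.
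\end{lemma}
\begin{proof}
We use the nondivergence theorem of Kleinbock and Margulis \cite[Theorem 5.2]{KM}. Suppose that for every nonzero decomposable $v\in\wedge^dH$, $1\le d\le22$, the function $k\mapsto|g_k^{-1}v|_{P_0}$ is $(C,\alpha)$-good on a fixed dilate of $\mathcal B$, and has supremum at least $c$ on $\mathcal B$. The theorem says that the lattice $g_k^{-1}H$ then has a nonzero vector shorter than $\varepsilon$ for a proportion $O(\varepsilon^\alpha)$ of the $k\in\mathcal B$. The implied constant depends only on $C$, $\alpha$, $c$ and the dimensions.

In Cayley coordinates, the entries of $g_k^{-1}v$ are polynomials of bounded degree divided by a fixed positive polynomial. So these functions are good with uniform constants \cite[\S3]{KM}. At an $R$-thick point, the norms of all nonzero $v\in\wedge^dH$ are bounded below in terms of $R$. By convexity the same lower bound holds for $\sup_{\mathcal K}|g_k^{-1}v|_{P_0}$. On polynomial functions of bounded degree on $\mathcal K$, the supremum norms over $\mathcal K$ and over $\mathcal B$ are equivalent. So the theorem applies.

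Finally, by Mahler's compactness criterion, a lower bound on the $P$-norms of the nonzero vectors of $H$ bounds the distance from $P$ to $\G P_0$.
\end{proof}

We apply the lemma to the following chains. Let $P\in\Gr$, and let $Y\subset H_\RR$ be isotropic of dimension $m$. Let $y\mapsto y^*$ be the involution that is $1$ on $P$ and $-1$ on $P^\perp$. The group $\GL(Y)$ acts on $H_\RR$ by isometries: contragrediently on $Y^*$, and trivially on $(Y\oplus Y^*)^\perp$. The subgroup $\SO(Y)$ defined by $|\cdot|_P$ fixes $P$. Write $e_Y^\tau$ for the scalar $e^\tau\in\GL(Y)$. Choose an orthonormal basis of $Y$, and for $k\in\SO(Y)$ put
\[
P_j(k):=k\,\mathrm{diag}(\underbrace{e^\tau,\dots,e^\tau}_{j},1,\dots,1)\,P,\qquad 0\le j\le m.
\]
This is a chain of $m$ steps of length $\tau$ from $P$ to $e_Y^\tau P$. We call it a \emph{basic chain}. It has the following property:
\begin{equation}\label{eq:hull}
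\text{the closed convex hull of }\{P_j(k):k\in\SO(Y)\}\text{ contains }e_Y^{j\tau/m}P.
\end{equation}
Indeed, this orbit lies in the totally geodesic copy of $\SL(Y)/\SO(Y)$ through $e_Y^{j\tau/m}P$. That point is the only fixed point of $\SO(Y)$ in the copy, so it is the circumcenter of the orbit.

\subsection{Construction of the chains}
For an irreducible polynomial $p$, let $p^*$ be the monic polynomial with the inverse roots. Call a semisimple $\g\in\G$ \emph{primary} if, for some irreducible $p$, every eigenvalue of $\g$ other than $1$ is a root of $pp^*$.

\begin{proposition}\label{prop:chains}
Let $\g\in\G$ be primary. There are $P\in\Gr$ and $R$ such that, for every $n\ge1$, the points $P$ and $\g^nP$ are joined by a chain of at most four steps, with $R$-thick vertices and total length $n\log\Mah(\g)$.
\end{proposition}
\begin{proof}
If $\rho(\g)=1$, then $\g$ has finite order and we take for $P$ a fixed point. So assume that $\rho(\g)>1$. Put $F:=\QQ[x]/(p)$ and $V:=\ker p(\g)\subset H_\QQ$.

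\medskip\noindent
\textbf{Case 1: $p=p^*$.} The space $V$ is nondegenerate, and $F$ has the involution $x\mapsto x^{-1}$. The units $u$ with $u\bar u=1$ act isometrically on $V$. We extend this action by the identity on $V^\perp$. A subgroup of finite index then lies in $\G$.

Let $\nu=1,\dots,r$ index the archimedean places of $F$ with $|x|_\nu>1$. They represent the pairs of distinct places that are exchanged by the involution. Let $Y_\nu\subset V_\RR$ be the corresponding isotropic summands. Each of our units acts as $\prod_\nu e_{Y_\nu}^{\log|u|_\nu}$ times an element of a compact torus that preserves all the summands. Choose $P$ fixed by this compact torus, such that the archimedean summands of $V_\RR$ and the space $V_\RR^\perp$ are mutually orthogonal for $|\cdot|_P$.

By Dirichlet's unit theorem, the vectors $(\log|u|_\nu)_\nu$ form a lattice in $\RR^r$. Hence the points
\[
P(t):=\prod_\nu e_{Y_\nu}^{t_\nu}\,P,\qquad t\in\RR^r,
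\]
are uniformly thick. We have $\g^nP=P(t)$ with $t_\nu=n\log|x|_\nu$. Increase the coordinates one at a time, using a basic chain for each. There are $\sum_\nu\dim Y_\nu\le3$ steps, of total length $n\log\Mah(\g)$. By \eqref{eq:hull} and Lemma \ref{lem:KM}, the rotations can be chosen so that all vertices are $R$-thick, with $R$ independent of $n$.

\medskip\noindent
\textbf{Case 2: $p\ne p^*$.} The space $V$ is isotropic and dual to $V':=\ker p^*(\g)$. So $\dim V=\deg p\in\{2,3\}$. All units of $F$ act on $V$, contragrediently on $V'$, and trivially on $(V\oplus V')^\perp$. Choose $P$ as in Case 1, so that $V'_\RR=V_\RR^*$. Choose an orthonormal basis $(y_i)$ of $V_\RR$ adapted to the archimedean places. Let $P(s)$ be the image of $P$ under the map $y_i\mapsto e^{s_i}y_i$. Then $\g^nP=P(n\sigma)$, where
\[
\sum\sigma_i=0,\qquad\sum|\sigma_i|=\log\Mah(\g).
\]

Suppose that $\dim V=3$. After exchanging $V$ with $V'$ and renumbering if necessary, we have $\sigma_1\ge0\ge\sigma_2,\sigma_3$. If $F$ has a complex place, then it corresponds to $\langle y_2,y_3\rangle$, and $\sigma_2=\sigma_3$. Follow the broken path
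\[
0\longrightarrow n(-\sigma_2,\sigma_2,0)\longrightarrow n\sigma
\]
in the plane $\sum s_i=0$. Its first leg dilates the isotropic plane $\langle y_1,y_2^*\rangle$ and its second leg dilates $\langle y_1,y_3^*\rangle$. Replace each leg by a basic chain of two steps. The total length is $2n(|\sigma_2|+|\sigma_3|)=n\log\Mah(\g)$. As the rotations vary, each of the three interior vertices traces a set whose closed convex hull contains a point $P(s)$ with $\sum s_i=0$.

If $F$ is totally real, these points $P(s)$ are uniformly thick by Dirichlet's theorem. Otherwise this holds for those with $s_2=s_3$. In that case we also rotate the whole chain by $\SO(\langle y_2,y_3\rangle)$, which fixes its endpoints. The orbit of $P(s)$ under this group has circumcenter $P(s_1,-s_1/2,-s_1/2)$. So Lemma \ref{lem:KM} applies to each of the three vertices in either case, and one choice of rotations works for all three.

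If $\dim V=2$, then $F$ is real quadratic and the same argument needs only the first leg.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mahler}]
Suppose first that $\g$ is primary. Near each vertex of the chain of Proposition \ref{prop:chains} choose an orbit point $\delta_iP_0$. After enlarging $R$, we may take the first $\delta_i$ to be $1$ and the last to be $\g^n$. If the $i$th step has length $t_i$, then Proposition \ref{prop:step} gives $\Acal(\delta_{i-1}^{-1}\delta_i)\le Ce^{t_i}$. By Proposition \ref{prop:area} we get $\Acal(\g^n)\le C\Mah(\g)^n$, and so $\hb(\g)\le\log\Mah(\g)$.

Suppose next that $\g$ is unipotent. The group $\G$ is a lattice in a simple Lie group of real rank $3$. By \cite{LMR}, its word length is bounded by a constant times $1+\log\|\cdot\|$. So $\g^n$ has word length $O(\log n)$, and Proposition \ref{prop:area} gives $\hb(\g)=0$.

In general, the Jordan and primary decompositions write $\g$ as a product of commuting rational isometries. One is unipotent, and each of the others is semisimple and supported on the summand belonging to one pair $\{p,p^*\}$. These isometries are units of an order in $\QQ[\g]$, so they have a common power in $\G$. Hence a power of $\g$ is a commuting product of a unipotent element and primary elements of $\G$, whose Mahler measures multiply to that of the power. The upper bound now follows from the last assertion of Proposition \ref{prop:area}. The lower bound is \eqref{eq:yomdin}.
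\end{proof}

\section{Flops of a plumbing: proof of Theorem \ref{thm:coxeter}}\label{sec:flops}

Fix a positive configuration $S_1,\dots,S_r$. We put a complex structure $J_0$ on a neighborhood $U$ of it. We then realize each $w\in W$ by a diffeomorphism supported in $U$ that is holomorphic from one small deformation of $J_0$ to another.

\subsection{A family of complex plumbings}
For $t\in\CC$, glue two copies of $\CC^2$ by
\[
z'=1/z,\qquad p'=-z^2p+tz.
\]
The resulting surface carries the holomorphic symplectic form $\Omega_t=dz\wedge dp=dz'\wedge dp'$. For $t=0$ it is $T^*\PP^1$. Let $\chi(z)$ be a smooth function that vanishes for $|z|\le a$ and equals $1$ for $|z|\ge a+1$. The sphere $\{p=\chi(z)t/z\}$ deforms the zero section. By Stokes' theorem the integral of $\Omega_t$ over it is $-2\pi\sqrt{-1}\,t$.

For each $S_i$ take a copy of the open set
\[
\{|z|<a+1,\ |p|<\varepsilon\}\cup\{|z'|<1/a,\ |p'|<\varepsilon\}.
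\]
For each double point on $S_i$ choose a point $z_0$ with $|z_0|<a-1$, these points being distinct. Consider the bidisk $|u|,|p|<\varepsilon$, where $u=z-z_0$. Identify the two bidisks that belong to one double point by $(u,p)\mapsto(p,-u)$. This preserves $\Omega_t$.

For small $\varepsilon$ we obtain a complex threefold $\Vcal$ with a submersion $t$ to a disk, and a holomorphic symplectic form $\Omega_t$ on the fibers $V_t$. The central fiber contains a normal crossing curve $\bigcup C_i$ made of smooth rational $(-2)$-curves. All intersections of the $S_i$ are positive. So by uniqueness of plumbing neighborhoods, we can identify a neighborhood of $\bigcup C_i$ in $V_0$ with a neighborhood of $\bigcup S_i$ in $M$, respecting all orientations. We write $S_i$ for $C_i$, and $J_0$ for the complex structure.

\begin{lemma}\label{lem:tame}
There are a closed $2$-form $\omega$ on $M$ and a compact regular neighborhood $U$ of $\bigcup S_i$ such that $\omega(v,J_0v)>0$ for every nonzero vector $v$ tangent to $U$.
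\end{lemma}
\begin{proof}
The classes $S_i$ are independent, so some closed form $\omega_0$ on $M$ has positive integral over each of them. After adding an exact form, we may assume that $\omega_0$ is a K\"ahler form near each double point and a positive area form on each $S_i$. Let $\psi=\sum\chi_\alpha|q_\alpha|^2$, where the $q_\alpha$ are local reduced equations of the curve and the $\chi_\alpha$ form a compactly supported partition of unity near it. Along the curve, $dd^c\psi$ is semipositive. At smooth points it is positive on vectors transverse to the curve. By compactness, $\omega_0+C\,dd^c\psi$ has the required positivity along the curve for large $C$, hence also on a neighborhood.
\end{proof}

\subsection{Realizing the Weyl group}

\begin{proposition}\label{prop:flop}
For each $w\in W$ and all small $t>0$, there are complex structures $J_t,J_t'$ on $U$ and a diffeomorphism $f_t$ of $M$ such that:
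\begin{enumerate}
\item $f_t$ is supported in the interior of $U$ and induces $w$;
\item $f_t:(U,J_t)\to(U,J_t')$ is holomorphic;
\item $J_t$ and $J_t'$ converge uniformly to $J_0$ as $t\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Flowing along a smooth lift of $\partial/\partial t$ gives embeddings $\varphi_t:U\to V_t$ for small real $t$, where $\varphi_0$ is the inclusion. Let $\ell:H_2(U)=\bigoplus\ZZ S_i\to\ZZ$ be the sum of the coefficients. The class of $\varphi_t^*\Omega_t$ is $-2\pi\sqrt{-1}\,t\ell$.

The matrix $(-S_i\cdot S_j)$ is a symmetric generalized Cartan matrix. So the nonzero coefficients of a root $w'(S_i)$, $w'\in W$, all have the same sign. In particular,
\begin{equation}\label{eq:roots}
\ell(w'(S_i))\ne0\qquad\text{for all $w'\in W$ and all $i$.}
\end{equation}

Consider, more generally, a family $(\Vcal,\Omega_t,\varphi_t)$ with the same central fiber, for which the class of $\varphi_t^*\Omega_t$ is $-2\pi\sqrt{-1}\,t\,(\ell\circ w')$ for some $w'\in W$. The normal bundle of $S_i$ in $\Vcal$ is an extension of $\Ocal$ by $\Ocal(-2)$. If it split, then $S_i$ would deform holomorphically to first order in $t$. The integral of $\Omega_t$ over its class would then be $O(t^2)$, contrary to \eqref{eq:roots}. So the normal bundle is $\Ocal(-1)^{\oplus2}$.

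We can therefore perform Atiyah's flop along $S_i$: blow up the curve, and contract the exceptional quadric along its other ruling. We recall the properties of this local operation \cite{At}, \cite[\S7]{BR}. The result $\Vcal'$ is again a smooth family, and it equals $\Vcal$ away from $S_i$. This identification extends to an isomorphism of the central fibers. As $t\to0$, the graph of the identification $V_t=V_t'$ specializes to the diagonal plus $S_i\times S_i$. The form $dt\wedge\Omega_t$ extends to $\Vcal'$ without zeros, by Hartogs' theorem.

Choose a lift of $\partial/\partial t$ to $\Vcal'$ that agrees with the previous lift outside a small neighborhood of $S_i$. Let $\varphi'_t$ be its flow. For small $t>0$, the map $\varphi_t'^{-1}\varphi_t$ is a diffeomorphism of $U$ supported near $S_i$. Extend it to $M$ by the identity. By the description of its limiting graph, it induces $x\mapsto x+(x\cdot S_i)S_i$. So $(\Vcal',\Omega_t,\varphi_t')$ is a family of the same kind, with $w's_i$ in place of $w'$.

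Write $w=s_{i_q}\cdots s_{i_1}$, and flop along $S_{i_1},\dots,S_{i_q}$ in turn. Let $\varphi_t$ and $\varphi_t^{(q)}$ be the first and last trivializations. They embed $U$ in the same complex surface, with the same image. Let $J_t$ and $J'_t$ be the complex structures they pull back, and put $f_t:=(\varphi_t^{(q)})^{-1}\varphi_t$. Then (1) and (2) hold by construction. Item (3) holds because both families are smooth with central fiber $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coxeter}]
Given $w$, take $t$ so small that $J_t$ and $J'_t$ lie in a fixed small neighborhood of $J_0$. Put $f:=f_t$. The choice of $t$ depends on $w$, but the constants below do not.

Decompose $\omega$ into types, using $J_t$ on the source and $J'_t$ on the target. Since $f$ is holomorphic on $U$,
\[
\omega\wedge f^*\omega=\omega^{1,1}\wedge f^*\omega^{1,1}+2\,\mathrm{Re}\,(\omega^{0,2}\wedge f^*\omega^{2,0}).
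\]
By Lemma \ref{lem:tame}, both $(1,1)$-parts are uniformly positive. The last term is bounded by a constant times the absolute value of the complex Jacobian of $f$, which is the square root of the real Jacobian $\mathrm{Jac}(f)$. Thus on $U$,
\[
\omega\wedge f^*\omega\ge\big(c\|Df\|^2-C\,\mathrm{Jac}(f)^{1/2}\big)\,d\mathrm{vol}.
\]
By Cauchy--Schwarz, $\int_U\mathrm{Jac}(f)^{1/2}\le\mathrm{vol}(U)$. Outside $U$ the map $f$ is the identity. Therefore
\[
\Acal(f)\le\int_M\|Df\|^2\,d\mathrm{vol}\le C\Big(1+\Big|\int_M\omega\wedge f^*\omega\Big|\Big)\le C\|w\|,
\]
where the last inequality holds because $\omega$ is closed. Proposition \ref{prop:area}(1) gives $h(w)\le\log\|w\|+C$. The other assertions follow by applying this to $w^n$ and using \eqref{eq:yomdin}.
\end{proof}

\section{A configuration of full rank: proof of Theorem \ref{thm:dense}}

\subsection{The configuration}
Six distinct complex lines in $\CC^2=\RR^4$ are pairwise transverse, with positive intersections. This condition on six oriented real planes is open. So after a perturbation we may also assume that their bivectors form a basis of $\wedge^2\RR^4$.

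We may further assume that the planes are rational, and that their lattices of integral points reduce modulo $2$ to $\langle e_1,e_2\rangle$ for the first four planes and to $\langle e_3,e_4\rangle$ for the last two. To arrange this, approximate a large multiple of a basis of each plane by integral vectors with the prescribed residues.

Let $T=\RR^4/\ZZ^4$, and identify its $2$-torsion subgroup $T[2]$ with $\FF_2^4$. The planes define six subtori. Translate these by $2$-torsion points to get tori $T_1,\dots,T_6$, in such a way that $T_1,\dots,T_4$ meet $T[2]$ in the four cosets of $\langle e_1,e_2\rangle$, and $T_5,T_6$ meet it in two distinct cosets of $\langle e_3,e_4\rangle$.

Each point of $T[2]$ lies on one or two of these tori. Near such a point choose a linear complex structure, compatible with the orientation of $T$, for which the tori through the point are complex with their given orientations. Blow up the $16$ points and divide by $\pm1$. The space of orientation-compatible linear complex structures on $\RR^4$ is connected. So the quotient is diffeomorphic to the usual Kummer surface, that is, to $M$.

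The exceptional curves give $16$ disjoint $(-2)$-spheres. Each $T_k$ gives a $(-2)$-sphere that meets four of them, once each and positively. Two of these six spheres meet only at images of points of $T_k\cap T_l$ outside $T[2]$, and these intersections are transverse and positive. A small perturbation removes any triple points. Modulo the exceptional classes, the six spheres are proportional to the six bivectors. So we have a positive configuration of $22$ spheres spanning $H_\QQ$.

\subsection{Its Weyl group}
Join two of the spheres if their intersection number is $1$. The resulting graph is connected, because $T_1,\dots,T_4$ cover $T[2]$ and $T_5$ meets each of them in a point of $T[2]$. Hence the $22$ classes lie in one $W$-orbit, and $W$ acts irreducibly on $H_\CC$. The group $W$ is infinite, since its invariant form is unique up to scale and is indefinite.

By a lemma of Deligne \cite[\S4.4]{De}, if a group is generated by the reflections in a single orbit of vectors spanning a nondegenerate complex quadratic space, then it is finite or Zariski dense in the orthogonal group. So $W$ is Zariski dense.

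By strong approximation \cite{We}, for large distinct primes $p$ and $q$ the image of $W$ modulo $pq$ contains $\Omega(H/p)\times\Omega(H/q)$. Here $\Omega$ denotes the commutator subgroup of the orthogonal group, which contains all squares. Both quadratic spaces are split, since $H$ has rank $22$ and determinant $-1$.

In $\SO(H/p)$, take the square of a generator of the torus $\FF_{p^{11}}^\times\subset\GL_{11}(\FF_p)$. Its characteristic polynomial has irreducible factors of degrees $11$ and $11$. In $\SO^-_{20}(\FF_q)\times\SO_2^-(\FF_q)\subset\SO(H/q)$, take the squares of generators of the cyclic tori of orders $q^{10}+1$ and $q+1$. This gives irreducible factors of degrees $20$ and $2$. Let $W'\subset W$ be the kernel of reduction modulo $pq$. We have found a coset of $W'$ all of whose elements have irreducible characteristic polynomial over $\QQ$.

Both $W'$ and this coset are Zariski dense in $\SO(H_\CC)$. By \cite{BL}, $W'$ contains an $\RR$-regular element $x$. Such an element has a unique eigenvalue of maximal absolute value, and this eigenvalue is simple, on each of $H_\RR$, $\wedge^2H_\RR$ and $\wedge^3H_\RR$. Choose $g$ in the coset that sends none of the three attracting lines of $x$ into the corresponding repelling hyperplane. This is a nonempty Zariski open condition.

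For large $j$ the element $w:=gx^j$ also has a simple dominant eigenvalue on these three spaces, and $\rho(w)\to\infty$ as $j\to\infty$. This gives Item (2). The characteristic polynomial of $w$ is irreducible, so that of $w^n$ is a power of an irreducible polynomial. It has a simple root, so it is irreducible. This gives Item (1) and completes the proof of Theorem \ref{thm:dense}.

\section{Stabilization: proof of Theorem \ref{thm:stable}}

We use two theorems of Wall. First, closed simply-connected $4$-manifolds with isometric forms become diffeomorphic after connected sum with enough copies of $S^2\times S^2$ \cite{Wa2}. Second, if such a manifold $X$ has indefinite form, then every isometry of $H_2(X\#(S^2\times S^2))$ is induced by a diffeomorphism \cite{Wa1}. Recall also that $B_k\#(S^2\times S^2)\cong B_{k+1}$ for $k\ge1$.

In particular, for large $k$ the manifold $N\#B_k$ is a connected sum of copies of $\CC\PP^2$ and $\overline{\CC\PP}{}^2$. So we may assume that $N$ is as in \S\ref{subsec:spines}. Put $L:=H_2(N;\ZZ)$. The cells of $K$ and $K^*$ give dual bases $(d_j)$ and $(d_i^*)$ of $L$.

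We give $N\#B_m$ the Morse data obtained by inserting $2m$ new $2$-handles in a thin neighborhood of a flow line from the maximum to the minimum. Its first $b$ handles of index $2$ are those of $N$. Let $N'$ be their union with the $0$-handle, and $N''$ their union with the $4$-handle. Each of $N'$ and $N''$ is a punctured copy of $N$ whose complement is a punctured copy of $B_m$.

The proof has two parts. We first control the intersections among the original handles, with no control on the new ones. We then delay the effect of the new handles for so long that they do not affect the entropy.

\subsection{Controlling the original handles}

\begin{proposition}\label{prop:efficient}
Let $A$ be an isometry of $L$, and put $A_{ij}:=Ad_j\cdot d_i^*$. For some $m$ there is a generic diffeomorphism $F$ of $N\#B_m$ that induces $A\oplus\mathrm{id}$ and satisfies
\[
G(F)_{ij}=|A_{ij}|+2\qquad(1\le i,j\le b).
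\]
\end{proposition}
\begin{proof}
Take abstract copies of $N'$ and $N''$. Plumb the $j$th $2$-handle of $N'$ to the $i$th $2$-handle of $N''$ at $|A_{ij}|+2$ points, with signs adding up to $A_{ij}$. Call the result $X$. It is a regular neighborhood of a $2$-complex, obtained from $K\sqcup K^*$ by identifying pairs of points. We have $H_2(X)=L\oplus L$, with intersection form
\[
(x,y)\cdot(x',y')=(Ax+y)\cdot(Ax'+y').
\]
The classes $(x,-Ax)$ form the radical, so they come from $H_2(\partial X)\cong H^1(\partial X)$. Choose a linear lift $\psi:L\to H^1(\partial X)$ of $x\mapsto(x,-Ax)$. The triple cup product on the image of $\psi$ is an element $\tau\in\wedge^3L^\vee$.

We claim that $\psi$ can be chosen so that $\tau=0$. A plumbing point of type $(i,j)$ determines a corner torus in $\partial X$, the product of meridians of the two handles. Evaluating $\psi$ on these meridians gives elements $\mu_j,\mu_i'\in L^\vee$. Up to sign, $\mu_j(x)$ is the coefficient of $d_j$ in $x$, and $\mu'_i(x)$ is the coefficient of $d_i^*$ in $Ax$. So both $(\mu_j)$ and $(\mu_i')$ are bases of $L^\vee$.

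The corner torus bounds in $X$. So if $\theta\in H^1(\partial X)$ is its Poincar\'e dual and $\lambda\in L^\vee$, then $\psi+\lambda\otimes\theta$ is another lift. The corner tori are disjoint, and $\theta$ vanishes on all of them. Hence this change adds $\pm\lambda\wedge\mu_j\wedge\mu_i'$ to $\tau$, and the effects of several such changes add up. Every pair $(i,j)$ occurs, so these elements generate $\wedge^3L^\vee$. This proves the claim.

The lift $\psi$ defines a map from $\partial X$ to the torus $T^b$ with fundamental group $L^\vee$. Its class in the oriented bordism group $\Omega_3(T^b)=H_3(T^b)$ is $\tau=0$. So the map extends over a compact connected oriented $4$-manifold $Q$ with $\partial Q=-\partial X$. After surgeries on circles in $Q$, we may assume that $\pi_1(Q)=L^\vee$. Put $Z:=X\cup Q$.

The map $\pi_1(\partial X)\to\pi_1(X)$ is onto, so $\pi_1(Z)$ is a quotient of $\pi_1(Q)$. The latter is generated by the meridians, which bound disks in $X$. Thus $Z$ is simply connected. Each $\psi(x)$ extends over $Q$, so $(x,-Ax)$ vanishes in $H_2(Z)$. In other words, the embeddings $\iota':N'\to Z$ and $\iota'':N''\to Z$ satisfy $\iota'_*=\iota''_*A$.

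These embeddings give decompositions $Z=N\#Z'$ and $Z=N\#Z''$. The lattices $H_2(Z')$ and $H_2(Z'')$ coincide in $H_2(Z)$, both being the orthogonal complement of $\iota'_*L$. Take connected sums inside $Q$ with enough copies of $\CC\PP^2$ and $\overline{\CC\PP}{}^2$. By Wall's first theorem, we may then assume that $Z'$ and $Z''$ are both diffeomorphic to $B_m$, with $m\ge2$. By the second, we may choose the two diffeomorphisms to agree on homology.

We get diffeomorphisms $u',u'':N\#B_m\to Z$ that extend $\iota'$ and $\iota''$. The map $u''^{-1}u'$ induces $A\oplus\mathrm{id}$. Its intersections among the first $b$ handles are exactly the plumbing points. A small perturbation makes it generic without changing these.
\end{proof}

\begin{lemma}\label{lem:arc}
In Proposition \ref{prop:efficient}, we may assume that $F$ is the identity near the closure $c$ of a flow line from the maximum to the minimum.
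\end{lemma}
\begin{proof}
Here $K$ and $K^*$ denote the spines of $N\#B_m$. The point $F^{-1}(\max)$ lies in the complement of $K$, which is an open ball. After precomposing with an isotopy supported in that ball, $F$ is the identity on a neighborhood $O$ of the maximum. By general position we may assume that $F(c)$ meets $K^*$ only at the maximum.

Choose a diffeomorphism $\eta$, isotopic to the identity, that pushes $c$ along itself into $O$. We can take its support disjoint from $K^*\cup F^{-1}(K^*)$. Then $\eta^{-1}F\eta$ is the identity near $c$, and it is generic with the same matrix as $F$.
\end{proof}

\subsection{Delaying the new handles}
Slowing a map down by a cyclic permutation is a familiar way to obtain small entropy; it appears for instance in \cite{WW2}. We apply it to the new handles only.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Fix $n$, and let $F$ and $m$ be as in Proposition \ref{prop:efficient} and Lemma \ref{lem:arc} for $A=\g^n$. Put
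\[
\lambda:=1+\max_{j\le b}\sum_{i\le b}(|A_{ij}|+2).
\]
Let $\beta\ge1$ be the largest column sum of the whole matrix $G(F)$. Choose an integer $T\ge2$ with $\beta^2\lambda^{1-T}\le1$, and let $k\ge mT$.

Form $N\#B_k$ from $N\#B_m$ by inserting the further handles near $c$. Then $F$ extends by the identity, with matrix $G(F)\oplus I$. By Lemma \ref{lem:generic} we may replace it by an adapted map with the same matrix. Group $2mT$ of the new handles into $T$ blocks, each a copy of $B_m$. Block $1$ is the one on which $F$ acts.

Let $\sigma$ be a diffeomorphism that preserves the handle filtration, sends block $r$ to block $r-1$ modulo $T$, and fixes the other $2$-handles. To construct it, permute by an isotopy of $S^3$ the disjoint balls that contain the attaching links of the blocks. Then extend over the handles, using Cerf's theorem for the $4$-handle. The map $\Phi:=\sigma F$ is adapted, and $\Phi^T$ induces $\g_k^{nT}$.

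Give each handle of block $r$ the weight $\beta\lambda^{1-r}$, and every other $2$-handle the weight $1$. We claim that these weights $w_j$ satisfy
\[
\sum_iw_i\,G(\Phi)_{ij}\le\lambda w_j\qquad\text{for all }j.
\]
The image of a handle of $N$, or of block $1$, crosses only the handles of $N$ and of block $T$. So for a handle of $N$ the left side is at most $(\lambda-1)+\beta\cdot\beta\lambda^{1-T}\le\lambda$. For a handle of block $1$ it is at most $\beta=w_j$, since the weights in block $T$ are at most $1$. For a handle of block $r\ge2$ it equals $\lambda w_j$. For the remaining handles it equals $w_j$. This proves the claim.

It follows that $\rho(G(\Phi))\le\lambda$. By Theorem \ref{thm:SS}, $h(\g_k^{nT})\le T\log\lambda$. Hence, for all $k\ge mT$,
\[
\log\rho(\g)\le\hb(\g_k)\le\tfrac1n\log\lambda\le\tfrac1n\log\big(C\|\g^n\|\big),
\]
where $C$ depends only on $N$. The right side tends to $\log\rho(\g)$ as $n\to\infty$.
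\end{proof}

\end{document}
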